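\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cC{{\mathcal C}}

\begin{document}

\title{Transversely Hermitian foliations on rationally connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Touzet conjectured that every regular foliation on a rationally connected projective manifold is induced by a smooth morphism. We prove the conjecture for transversely Hermitian foliations, in every dimension and rank and with no assumption on the anticanonical divisor. We also show that the leaves are then rationally connected. The main step holds on any compact K\"ahler manifold $X$: if a transversely Hermitian foliation has a noncompact leaf, then $\pi_1(X)$ has a linear representation with infinite image. As an application, we determine the transversely Hermitian foliations on simply connected projective manifolds with trivial canonical bundle.
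\end{abstract}

\maketitle

\section{Introduction}

By Bott's vanishing theorem \cite{Bott}, a projective space carries no nontrivial holomorphic foliation without singularities. This raises the question of which compact K\"ahler manifolds carry such \emph{regular} foliations, and what their leaves can be. M. Brunella \cite{Bru} classified the regular foliations on surfaces. On a rational surface, he found that the only nontrivial ones are the rulings of the Hirzebruch surfaces. F. Touzet proposed the following generalization:

\begin{conjecture}[{Touzet, see \cite{Dru17, Fig}}]\label{conj:T}
Let $X$ be a smooth projective rationally connected variety and $\cF$ a regular foliation on $X$. Then $\cF$ is induced by a smooth morphism with rationally connected fibers.
\end{conjecture}

In general it is not even known whether the leaves are algebraic (see \cite{FMST}). The main result in arbitrary dimension is due to S. Druel:

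\begin{theorem}[\cite{Dru17}]\label{them:Druel}
Let $X$ be a smooth projective variety such that $-K_X$ is nef and big. Then every regular foliation on $X$ is induced by a smooth morphism.
\end{theorem}

J. P. Figueredo \cite{Fig} treated foliations of codimension one on threefolds with nef $-K_X$. Regular foliations on homogeneous compact K\"ahler manifolds were studied by F. Lo Bianco and J. V. Pereira \cite{LBP}. All of these results require some positivity of $X$.

One can instead impose a condition on the transverse structure of $\cF$, as in \cite{Dru26}. The most classical condition is that $\cF$ be \emph{transversely Hermitian}, that is, that its holonomy preserve a Hermitian metric on the normal bundle. The underlying real foliation is then Riemannian, and P. Molino's theory \cite{Mol} describes the closures of its leaves. Riemannian foliations on simply connected manifolds were studied by \'E. Ghys \cite{Ghys} and by A. Haefliger and \'E. Salem \cite{HS}; their leaves need not be compact. On a compact K\"ahler manifold, P.-A. Nagy \cite{Nagy} proved that $\cF$ is locally a product if the transverse metric is induced by the K\"ahler metric itself. This hypothesis is much stronger than being transversely Hermitian. For instance, it excludes the ruling of the blow-up of $\P^2$ at a point.

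In this paper we allow an arbitrary transverse metric. Our first result settles Conjecture~\ref{conj:T} for this class of foliations:

\begin{theorem}\label{MT}
Let $X$ be a smooth projective rationally connected variety and $\cF$ a regular foliation on $X$. Then the following are equivalent:
\begin{enumerate}
\item $\cF$ is transversely Hermitian.
\item $\cF$ is induced by a smooth morphism $X\to T$ with rationally connected fibers onto a smooth projective variety $T$.
\end{enumerate}
\end{theorem}

We do not prove Conjecture~\ref{conj:T} for arbitrary regular foliations. Theorem~\ref{MT} shows that it is equivalent to the existence of an invariant metric on the normal bundle.

The main point in the proof of Theorem~\ref{MT} is the compactness of the leaves. This is our second result, and it depends only on the fundamental group:

\begin{theorem}\label{MT2}
Let $X$ be a compact K\"ahler manifold and $\cF$ a transversely Hermitian regular foliation on $X$. Assume that every finite-dimensional complex representation of $\pi_1(X)$ has finite image. Then every leaf of $\cF$ is compact and has finite holonomy.
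\end{theorem}

The theorem fails for simply connected manifolds which are not K\"ahler, and also for foliations which are not transversely Hermitian (Remark~\ref{rem:sharp}). For the proof, we consider Molino's fibration by closures of leaves. If the leaves are not compact, the fibers have more invariant cohomology classes of degree one than the transverse structure provides. A power of the K\"ahler form forces one of these classes to extend to the total space. Once the leaves are compact, we obtain Theorem~\ref{MT} by studying sections of the family of leaves over rational curves.

Theorem~\ref{MT2} also applies to manifolds which are not rationally connected:

\begin{corollary}\label{cor:sym}
Let $X$ be a compact K\"ahler manifold with $H^0(X,S^m\Omega_X)=0$ for all $m>0$. Then every transversely Hermitian regular foliation on $X$ has compact leaves.
\end{corollary}

\begin{theorem}\label{them:CY}
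Let $X$ be a simply connected smooth projective variety with trivial canonical bundle, and let $X=\prod_{i\in I}X_i$ be its Beauville--Bogomolov decomposition. Then every transversely Hermitian regular foliation on $X$ is induced by the projection $X\to\prod_{i\in J}X_i$ for some $J\subset I$.
\end{theorem}

\section{Preliminaries}

\subsection{Notation and Conventions}
Varieties are irreducible and defined over $\C$, and manifolds are connected. Our references are \cite{Kol} for rational curves, \cite{KM} for singularities of pairs, and \cite{Mol} for real foliations.
\begin{itemize}
\item A \emph{regular foliation} $\cF$ on a complex manifold $X$ is given by an involutive holomorphic subbundle $T_\cF\subset T_X$. Its normal bundle is $N_\cF=T_X/T_\cF$.
\item $\cF$ is \emph{induced by} a smooth morphism $X\to T$ if $T_\cF=T_{X/T}$.
\item A point is rationally connected and is not uniruled.
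\item A morphism $f:\P^1\to X$ is \emph{free} (resp.\ \emph{very free}) if $f^*T_X$ is nef (resp.\ ample).
\item A group has \emph{property} (F) if all of its finite-dimensional complex representations have finite image.
\end{itemize}

\subsection{Properties of Riemannian foliations}

\begin{definition}
A regular foliation $\cF$ is \emph{transversely Hermitian} if $N_\cF$ has a $C^\infty$ Hermitian metric whose coefficients in every foliated chart depend only on the transverse coordinates. A real foliation is \emph{Riemannian} if its normal bundle has a Riemannian metric with the same property.
\end{definition}

Let $\cG$ be a real foliation on a manifold $P$. A \emph{transverse field} is a section of $TP/T\cG$ whose coefficients in every foliated chart depend only on the transverse coordinates. Transverse fields form a Lie algebra. If a vector field represents a transverse field, then its flow maps leaves to leaves. The foliation $\cG$ is \emph{transversely parallelizable} if $TP/T\cG$ has a global frame of transverse fields. In this case the \emph{central sheaf} $\cC$ is the sheaf of local transverse fields which commute with all global transverse fields.

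\begin{theorem}[{Molino \cite[Chapters 3--5]{Mol}}]\label{them:Molino}
\
\begin{enumerate}
\item Let $\cF$ be a transversely oriented Riemannian foliation of real codimension $m$ on a manifold $M$, and let $p:P\to M$ be the $SO(m)$-bundle of oriented orthonormal frames of its normal bundle. Then $\cF$ lifts to a transversely parallelizable foliation on $P$. The restriction of $p$ to a leaf of this foliation is the holonomy covering of a leaf of $\cF$.
\item Let $\cG$ be a transversely parallelizable foliation on a compact manifold $P$. Then the closures of the leaves are the fibers of a smooth fiber bundle $\pi:P\to W$.
\item In the situation of {\rm (2)}, the central sheaf $\cC$ is locally constant. At every point of $P$, evaluation identifies the stalk of $\cC$ with the fiber of $\ker(d\pi)/T\cG$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:cover}
Let $\cG$ be a transversely parallelizable foliation on a compact manifold $P$, and let $\nu:P'\to P$ be a finite covering. Then the central sheaf of $\nu^*\cG$ is $\nu^{-1}\cC$.
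\end{lemma}

\begin{proof}
The local diffeomorphism $\nu$ maps the closure of a leaf onto the closure of a leaf, so these closures have the same dimension. Hence the two sheaves have the same rank, and every local section $\xi$ of $\nu^{-1}\cC$ is tangent to the closures of the leaves of $\nu^*\cG$.

Let $\{\eta_j\}$ be the pull-back of a global frame of transverse fields on $P$. Every global transverse field on $P'$ has the form $\sum a_j\eta_j$, where the functions $a_j$ are constant on the leaves, and therefore on their closures. Thus $[\xi,\sum a_j\eta_j]=\sum\xi(a_j)\eta_j=0$. So $\nu^{-1}\cC$ is contained in the central sheaf of $\nu^*\cG$, and the two are equal.
\end{proof}

\subsection{Birational geometry}
We need three results on birational maps.

\begin{theorem}[{\cite[Corollary 1.3.3]{BCHM}}]\label{them:BCHM}
Let $(Y,\Delta)$ be a projective $\Q$-factorial klt pair such that $K_Y+\Delta$ is not pseudoeffective. Then some $(K_Y+\Delta)$-minimal model program ends with a Mori fiber space.
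\end{theorem}

\begin{theorem}[\cite{BBG}]\label{them:isotrivial}
Let $Y\to T$ be a smooth projective morphism of varieties whose fibers are all birational to a variety $R$. Then there is a generically finite dominant morphism $T'\to T$ such that $Y\times_TT'$ is birational to $R\times T'$ over $T'$.
\end{theorem}

\begin{theorem}[Hanamura \cite{Han}]\label{them:Hanamura}
Let $R$ be a smooth projective variety which is not uniruled. Then the scheme of birational automorphisms of $R$ has dimension at most $h^0(R,\Omega_R)$. In particular, if $h^0(R,\Omega_R)=0$ and $B$ is a variety, then every birational automorphism of $R\times B$ over $B$ has the form $a\times{\rm id}_B$.
\end{theorem}

\subsection{Families of rational curves}
A smooth projective rationally connected variety is simply connected, and any two of its points lie on a very free rational curve. Uniruledness and rational connectedness are invariant in smooth projective families. For these facts, see \cite[Chapter IV]{Kol} and \cite[Chapter 4]{Deb}. We use the rational quotient in the following relative form.

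\begin{theorem}[{\cite[IV.5]{Kol}, \cite[Corollary 1.4]{GHS}}]\label{them:MRC}
Let $X\to T$ be a smooth projective morphism of smooth varieties with connected fibers. After shrinking $T$, there exist
\begin{itemize}
\item a smooth projective morphism $Y\to T$ whose fibers are connected and not uniruled,
\item open subsets $U\subset X$ and $U'\subset Y$ which meet every fiber over $T$, and
\item a proper surjective morphism $U\to U'$ over $T$ with rationally connected fibers.
\end{itemize}
\end{theorem}

The next result is our only input from symplectic topology. It was brought to bear on sections of projective families by A. Pieloch \cite{Pie}.

\begin{theorem}[{Seidel, Lalonde--McDuff--Polterovich, McDuff \cite{Sei, LMP, McD}}]\label{them:Seidel}
Let $g:V\to\P^1$ be a smooth projective morphism with connected fibers, and let $v\in V$. Then there exist a connected nodal projective curve $C$ of arithmetic genus $0$ and a morphism $u:C\to V$ such that $v\in u(C)$ and $g\circ u$ has degree one.
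\end{theorem}

Indeed, a K\"ahler form on $V$ makes $g$ a Hamiltonian fibration. The two-point Gromov--Witten invariants of $V$ in the classes of sections define an endomorphism of the quantum homology of a fiber. By \cite{McD} this endomorphism is bijective, so it is nonzero on the class of a point. Hence some genus zero invariant in a class of sections with a point insertion is nonzero, and a stable map in this class passes through every point of $V$.

\section{Properties of leaves and their families}

\subsection{Closures of leaves}
The following proposition is the key to Theorem~\ref{MT2}. Our use of the Leibniz rule is modeled on Blanchard's argument \cite{Bla} for the Leray spectral sequence of a K\"ahler fibration.

\begin{proposition}\label{prop:key}
Let $\cG$ be a transversely parallelizable foliation with $d$-dimensional leaves on a compact manifold $P$. Assume the following:
\begin{enumerate}
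\item the central sheaf $\cC$ is constant;
\item there is a closed $d$-form $\chi$ on $P$ which restricts to a volume form on every leaf;
\item $H^1(P,\R)=0$.
\end{enumerate}
Then every leaf of $\cG$ is compact.
\end{proposition}

\begin{proof}
Let $\pi:P\to W$ be the fiber bundle of Theorem~\ref{them:Molino} (2), and let $\xi_1,\dots,\xi_k$ be a basis of $H^0(P,\cC)$. The fibers of $\pi$ are connected and have dimension $d+k$. We have to show that $k=0$. Assume that $k>0$.

The $\xi_i$ are global transverse fields, so they commute with each other by the definition of $\cC$. On a fiber $N$ of $\pi$, define $1$-forms $\theta_1,\dots,\theta_k$ by
\[
\theta_i|_{T\cG}=0,\qquad \theta_i(\xi_j)=\delta_{ij}.
\]
On a local leaf space of $\cG|_N$ they are dual to a commuting frame. Hence they are closed. A nontrivial linear combination of them has no zero on the compact manifold $N$, so it is not exact. Thus their classes in $H^1(N,\R)$ are linearly independent.

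\begin{claim}\label{claim:flat}
As $N$ varies, the class of $\theta_i$ defines a section of the local system $R^1\pi_*\R$.
\end{claim}

Consider a vector field on $P$ which represents a global transverse field. Its flow maps leaves to leaves, and hence fibers of $\pi$ to fibers of $\pi$. The flow also preserves every $\xi_j$, because $\xi_j$ is central. Therefore it carries the form $\theta_i$ on one fiber to the form $\theta_i$ on another, and the induced map on cohomology is the parallel transport of $R^1\pi_*\R$. Since $\cG$ is transversely parallelizable, every fiber close to $N$ is reached from $N$ by composing such flows for short times. This proves the claim.

Put $E=H^0(W,R^1\pi_*\R)$. We regard $E$ as the subspace of monodromy invariants in $H^1(N,\R)$. In particular, $E$ is defined over $\Q$.

\begin{claim}\label{claim:dim}
$\dim E\geq k+1$.
\end{claim}

Otherwise $E$ is spanned by $\theta_1,\dots,\theta_k$, by Claim~\ref{claim:flat}. Since $E$ is nonzero and defined over $\Q$, some nontrivial combination $\theta=\sum c_i\theta_i$ has integral periods. Integrating $\theta$, we obtain a submersion $N\to\R/\Z$ which is constant on the leaves. This is impossible, because $N$ is the closure of a leaf.

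By Claim~\ref{claim:dim}, there is a nonzero class $e\in E$ which satisfies the $k$ linear conditions
\begin{equation}\label{eq:orth}
\int_N e\wedge\chi\wedge\theta_1\wedge\dots\wedge\widehat{\theta_i}\wedge\dots\wedge\theta_k=0\qquad(1\leq i\leq k).
\end{equation}
We show that $e$ extends to $P$. Consider the Leray spectral sequence
\[
E_2^{a,b}=H^a(W,R^b\pi_*\R)\Longrightarrow H^{a+b}(P,\R).
\]
It is multiplicative, and $d_2$ is a derivation. The form $\chi$ defines an element of $E_2^{0,d}$, and $d_2\chi=0$ because $\chi$ is closed on $P$. Put
\[
\tau=\chi\,\theta_1\cdots\theta_k\in E_2^{0,d+k}.
\]
On every fiber, $\tau$ is represented by a volume form. So $\tau$ trivializes $R^{d+k}\pi_*\R$, and multiplication by $\tau$ is an isomorphism $E_2^{2,0}\to E_2^{2,d+k}$. The product $e\tau$ lies in $E_2^{0,d+k+1}$, which is zero because $\dim N=d+k$. Hence
\[
0=d_2(e\tau)=d_2(e)\,\tau+\sum_{i=1}^k\pm\, d_2(\theta_i)\cdot\bigl(e\,\chi\,\theta_1\cdots\widehat{\theta_i}\cdots\theta_k\bigr).
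\]
Each expression in parentheses is a section of $R^{d+k}\pi_*\R$, and it vanishes by \eqref{eq:orth}. It follows that $d_2(e)\,\tau=0$, and so $d_2(e)=0$. By the exact sequence
\[
H^1(P,\R)\longrightarrow E_2^{0,1}\xrightarrow{\ d_2\ }E_2^{2,0},
\]
the nonzero class $e$ comes from $H^1(P,\R)$. This contradicts assumption (3).
\end{proof}

\subsection{Families of compact leaves}

\begin{lemma}\label{lem:family}
Let $X$ be a smooth projective variety and $\cF$ a regular foliation whose leaves are all compact with finite holonomy. Then the following hold:
\begin{enumerate}
\item There exist a smooth projective variety $G$ and morphisms $s,t:G\to X$ with the following properties. The morphism $s$ is smooth with connected fibers, and for every $x\in X$ the restriction of $t$ to $s^{-1}(x)$ is the holonomy covering of the leaf through $x$.
\item There exist a dense Zariski open subset $X^\circ\subset X$ and a smooth projective morphism $\varphi:X^\circ\to T^\circ$ onto a smooth variety, such that the fibers of $\varphi$ are leaves and $s^{-1}(X^\circ)=X^\circ\times_{T^\circ}X^\circ$.
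\item If every leaf has trivial holonomy, then $\cF$ is induced by a smooth morphism onto a smooth projective variety.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a leaf with holonomy group $H$. By Reeb's local stability theorem, $L$ has a saturated open neighborhood $U$ of the following form. There are a Galois covering $\tilde U\to U$ with group $H$ and an $H$-equivariant proper holomorphic submersion $\tilde U\to D$ with connected fibers. Here $D$ is a connected local transversal on which $H$ acts faithfully, and the images of the fibers in $U$ are the leaves.

Let $G$ be the holonomy groupoid of $\cF$, with source $s$ and target $t$. Then
\[
s^{-1}(U)=(\tilde U\times_D\tilde U)/H.
\]
Hence $G$ is a compact complex manifold, and $s$ is a holomorphic submersion with the stated fibers. The map $(s,t):G\to X\times X$ is finite, so $G$ is projective. This proves (1).

The union $X_0$ of the leaves with trivial holonomy is the complement of a proper analytic subset. Over $X_0$, the map $t$ embeds the fibers of $s$ in $X$. We obtain a morphism $X_0\to{\rm Hilb}(X)$ whose fibers are the leaves. Restricting it to a suitable open subset of its image gives (2).

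In the situation of (3), the local description shows that the leaf space $T$ is a compact complex manifold and that $X\to T$ is a submersion. The induced holomorphic map $T\to{\rm Hilb}(X)$ is injective, so $T$ is projective.
\end{proof}

\begin{lemma}\label{lem:cohomology}
In the setting of Lemma~\ref{lem:family}, assume that $X$ is simply connected. Let $L$ be a fiber of $\varphi$. Then the restriction map $H^j(X,\Q)\to H^j(L,\Q)$ is surjective for every $j$. In particular, $h^0(L,\Omega_L)=0$.
\end{lemma}

\begin{proof}
The local system $R^js_*\Q$ on $X$ is constant, and its restriction to $X^\circ$ is $\varphi^*R^j\varphi_*\Q$. Since $\pi_1(X^\circ)\to\pi_1(T^\circ)$ is surjective, $R^j\varphi_*\Q$ is constant as well. By Deligne's global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Del}, every monodromy invariant class on $L$ comes from $X$. For $j=1$ this gives $H^1(L,\Q)=0$.
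\end{proof}

\subsection{Families of sections}

\begin{lemma}\label{lem:product}
Let $h:Y\to\P^1$ be a surjective morphism with connected fibers from a smooth projective variety. Assume that a general fiber of $h$ is not uniruled, and that a section of $h$ passes through a very general point of $Y$. Then $Y$ is birational over $\P^1$ to $R\times\P^1$ for some smooth projective variety $R$.
\end{lemma}

\begin{proof}
We may assume that $\dim Y\geq2$. The sections of $h$ are parametrized by countably many varieties, so one family of sections dominates $Y$. Its general member $\sigma$ is free by \cite[II.3.11]{Kol}. For a fiber $F$ of $h$, we have
\[
(K_Y+F)\cdot\sigma\leq-2+1<0.
\]
Thus $K_Y+F$ is not pseudoeffective. Take two general fibers $F_1,F_2$ and apply Theorem~\ref{them:BCHM} to $\Delta=\frac12(F_1+F_2)$. We obtain a birational contraction $Y\dashrightarrow Y'$ and a Mori fiber space $\psi:Y'\to Z$.

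Now let $F$ be a general fiber and $F'\subset Y'$ its strict transform. Since $\Delta\sim_\Q F$, the map $Y\dashrightarrow Y'$ is also a sequence of steps of a $(K_Y+F)$-minimal model program. Hence $(Y',F')$ is plt, $F'$ is normal, and $-(K_{Y'}+F')$ is $\psi$-ample. By adjunction,
\[
(K_{Y'}+F')|_{F'}=K_{F'}+\Theta
\]
for an effective $\Q$-divisor $\Theta$. If the general fibers of $F'\to\psi(F')$ had positive dimension, then $F'$ would be uniruled by \cite{MM}. So this morphism is generically finite. It follows that $\dim Z=\dim Y-1$ and that $F'$ dominates $Z$.

A general fiber $\ell$ of $\psi$ is then a smooth rational curve in the smooth locus of $Y'$, and
\[
0>(K_{Y'}+F')\cdot\ell=-2+F'\cdot\ell.
\]
Therefore $F'\cdot\ell=1$. The rational map $Y'\dashrightarrow\P^1$ induced by $h$ is defined outside a subset of codimension at least two. So it is defined along $\ell$, and it has degree one on $\ell$. Consequently $Y'\dashrightarrow Z\times\P^1$ is birational, and we take a resolution of $Z$ as $R$.
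\end{proof}

\begin{proposition}\label{prop:P1}
Let $g:V\to\P^1$ be a smooth projective morphism with connected fibers. Let $B\subset\P^1$ be a dense open subset and $h:Y\to B$ a smooth projective morphism whose fibers are connected and not uniruled. Assume that there are dense open subsets $U\subset V$ and $U'\subset Y$ and a proper surjective morphism $\rho:U\to U'$ over $\P^1$. Then there is a smooth projective variety $R$ such that
\begin{enumerate}
\item $Y$ is birational to $R\times B$ over $B$, and
\item every fiber of $h$ is birational to $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $y\in U'$ be a very general point, and put $b=h(y)$ and $\Phi=\rho^{-1}(y)$. No rational curve in $h^{-1}(b)$ passes through $y$. Hence $\rho$ contracts every rational curve in $g^{-1}(b)$ which meets $\Phi$. Since $\Phi$ is proper, such a curve is contained in $\Phi$.

Apply Theorem~\ref{them:Seidel} to a point $v\in\Phi$. Exactly one component of the resulting curve maps onto a section $\sigma$ of $g$, and all other components are mapped into fibers of $g$. So $v$ is joined to $\sigma$ by a possibly empty chain of rational curves in $g^{-1}(b)$. This chain lies in $\Phi$, and therefore $\sigma$ meets $\Phi$. The closure of $\rho(\sigma\cap U)$ is a section of $h$ through $y$. We obtain (1) by applying Lemma~\ref{lem:product} to a smooth compactification of $Y$ over $\P^1$.

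A fiber of $h$ is not ruled. By Abhyankar's lemma \cite[VI.1.2]{Kol}, it is not contracted by the birational map $Y\dashrightarrow R\times B$. This proves (2).
\end{proof}

\section{Proof of Theorems~\ref{MT} and \ref{MT2}}

\subsection{Compactness of the leaves}

\begin{lemma}\label{lem:F}
Let $\Pi$ be a group.
\begin{enumerate}
\item If $K\subset\Pi$ is a finite normal subgroup and $\Pi/K$ has property {\rm (F)}, then so does $\Pi$.
\item If $\Pi$ has property {\rm (F)} and $\Pi'\subset\Pi$ has finite index, then ${\rm Hom}(\Pi',\R)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\lambda$ be a representation of $\Pi$, and let $A$ be the Zariski closure of its image. Then $\lambda(K)$ is a finite normal subgroup of $A$, and $A/\lambda(K)$ is a linear algebraic group. The image of $\Pi/K$ in this group is finite. Hence $\lambda(\Pi)$ is finite.

(2) The exponential of a nonzero homomorphism $\Pi'\to\R$ is a character with infinite image. The induced representation of $\Pi$ would have infinite image too.
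\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT2}]
Let $r$ be the rank and $q$ the complex codimension of $\cF$. We may replace $X$ by $X\times\P^2$ and $\cF$ by the foliation with leaves $L\times\{z\}$, where $L$ is a leaf of $\cF$ and $z\in\P^2$. So we may assume that $q\geq2$.

The real foliation underlying $\cF$ is Riemannian and transversely oriented. Let $p:P\to X$ be the $SO(2q)$-bundle of Theorem~\ref{them:Molino} (1), and let $\cG$ be the lifted foliation. Since $\pi_1(SO(2q))=\Z/2\Z$, the surjection $\pi_1(P)\to\pi_1(X)$ has finite kernel. By Lemma~\ref{lem:F} (1), the group $\pi_1(P)$ has property (F). In particular, the central sheaf of $\cG$ has finite monodromy. Choose a finite covering $\nu:P'\to P$ on which it becomes constant.

We check the assumptions of Proposition~\ref{prop:key} for $\nu^*\cG$. Its central sheaf is constant by Lemma~\ref{lem:cover}, and $H^1(P',\R)=0$ by Lemma~\ref{lem:F} (2). Let $\omega$ be a K\"ahler form on $X$. The closed form $\omega^r$ restricts to a volume form on every leaf of $\cF$, and every leaf of $\nu^*\cG$ covers a leaf of $\cF$. So we can take
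\[
\chi=\nu^*p^*\omega^r.
\]
By Proposition~\ref{prop:key}, the leaves of $\nu^*\cG$ are compact. Hence so are the leaves of $\cG$. These are the holonomy coverings of the leaves of $\cF$, so every leaf of $\cF$ is compact with finite holonomy.
\end{proof}

\subsection{Rational quotients of the leaves}

\begin{proposition}\label{prop:RC}
In the setting of Lemma~\ref{lem:family}, assume that $X$ is rationally connected. Then the fibers of $\varphi$ are rationally connected.
\end{proposition}

\begin{proof}
We shrink $T^\circ$ whenever necessary, and we always put $X^\circ=\varphi^{-1}(T^\circ)$. Let $h:Y\to T^\circ$ be the relative rational quotient of $\varphi$ given by Theorem~\ref{them:MRC}. It is enough to show that the fibers of $h$ are points.

Let $f:\P^1\to X$ be a morphism whose image meets $X^\circ$, and put
\[
B_f=f^{-1}(X^\circ),\qquad Y_f=Y\times_{T^\circ}B_f.
\]
The pull-back of $s:G\to X$ by $f$ is smooth and projective over the whole of $\P^1$. Over $B_f$ it coincides with $X^\circ\times_{T^\circ}B_f$. Thus Proposition~\ref{prop:P1} applies and gives the following:
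\begin{itemize}
\item[$(\ast)$] $Y_f$ is birational over $B_f$ to a product, and all of its fibers are birational to each other.
\end{itemize}

Any two points of $X^\circ$ lie on a rational curve in $X$. By $(\ast)$, all fibers of $h$ are birational to one smooth projective variety $R$, which is not uniruled. Since $R$ is dominated by a fiber of $\varphi$, Lemma~\ref{lem:cohomology} gives $h^0(R,\Omega_R)=0$.

By Theorem~\ref{them:isotrivial}, there are a finite \'etale Galois cover $T'\to T^\circ$ with group $\Gamma$ and a rational map
\[
\beta:Y\times_{T^\circ}T'\dashrightarrow R
\]
which restricts to a birational map on every fiber over $T'$. Through $\beta$, the group $\Gamma$ acts birationally on $R\times T'$, compatibly with its action on $T'$. By Theorem~\ref{them:Hanamura}, this action is diagonal. In other words, $\Gamma$ acts birationally on $R$ and $\beta$ is $\Gamma$-equivariant. Dividing $T'$ by the kernel of this action, we may assume that $\Gamma$ acts faithfully on $R$.

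\begin{claim}
The group $\Gamma$ is trivial.
\end{claim}

Assume the contrary. The fibers of $\varphi$ are connected, so $X^\circ\times_{T^\circ}T'$ is irreducible. Let $X'\to X$ be the normalization of $X$ in its function field. This is a Galois cover with group $\Gamma$. Since $X$ is simply connected, purity of the branch locus shows that it is branched along a prime divisor $D\subset X$.

Take a general point $x\in D$ and a very free morphism $f:\P^1\to X$ with $f(0)=x$. We have $H^1(\P^1,f^*T_X(-2))=0$. Hence, after a general deformation fixing $f(0)$, the vector $f'(0)$ is transverse to $D$ and $f(\infty)$ lies in $X^\circ$. The cover $T'\times_{T^\circ}B_f\to B_f$ then has nontrivial monodromy around $0$. So a connected component $B'$ of this cover is Galois over $B_f$ with a nontrivial group $\Gamma_f\subset\Gamma$.

We now have two rational maps
\[
\alpha',\beta':Y_f\times_{B_f}B'\dashrightarrow R
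\]
which are birational on general fibers over $B'$. The map $\alpha'$ is the pull-back of a trivialization given by $(\ast)$, so it is $\Gamma_f$-invariant. The map $\beta'$ is induced by $\beta$, so it is $\Gamma_f$-equivariant. By Theorem~\ref{them:Hanamura}, we have $\beta'=a\circ\alpha'$ for a single birational automorphism $a$ of $R$. Thus $\beta'$ is $\Gamma_f$-invariant as well, and $\Gamma_f$ acts trivially on $R$. This contradicts faithfulness, and the claim follows.

By the claim, $\beta$ is defined on $Y$ itself. Composing it with $X\dashrightarrow Y$, we obtain a dominant rational map $X\dashrightarrow R$. Hence $R$ is rationally connected. Since $R$ is not uniruled, it is a point.
\end{proof}

\subsection{Conclusions}

\begin{proof}[Proof of Theorem~\ref{MT}]
If (2) holds, then the pull-back of any Hermitian metric on $T$ is an invariant metric on $N_\cF$.

Conversely, assume (1). Since $X$ is simply connected, Theorem~\ref{MT2} shows that all leaves are compact with finite holonomy. Let $s:G\to X$ be as in Lemma~\ref{lem:family}. By Proposition~\ref{prop:RC}, a general fiber of $s$ is rationally connected. As $s$ is smooth, every fiber of $s$ is rationally connected. Each leaf is the image of such a fiber, so it is rationally connected, and hence simply connected. In particular, every leaf has trivial holonomy. Now (2) follows from Lemma~\ref{lem:family} (3).
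\end{proof}

\section{Special varieties}

\subsection{Manifolds without symmetric differentials}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
By Brunebarbe, Klingler and Totaro \cite[Theorem 0.1]{BKT}, a compact K\"ahler manifold has a nonzero symmetric differential whenever its fundamental group has a linear representation with infinite image. Thus $\pi_1(X)$ has property (F), and Theorem~\ref{MT2} applies.
\end{proof}

\subsection{The case of trivial canonical bundle}

\begin{proof}[Proof of Theorem~\ref{them:CY}]
Let $\cF$ be a transversely Hermitian regular foliation of rank $r$ on $X$. By Theorem~\ref{MT2}, we can use the notation of Lemma~\ref{lem:family}. A fiber $L$ of $\varphi$ has trivial normal bundle, so $K_L$ is trivial. The restriction map in Lemma~\ref{lem:cohomology} is a surjective morphism of Hodge structures. Hence there is a form $\eta\in H^0(X,\Omega^r_X)$ with $\eta|_L\neq0$.

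The class of $t^*\eta$ defines a nonzero section of the local system $R^rs_*\C$. So $t^*\eta$ restricts to a nonzero holomorphic $r$-form on every fiber of $s$. These fibers are deformations of $L$, so their canonical bundles are numerically trivial, and the restricted forms have no zeros. Therefore $\eta$ trivializes $\det T_\cF^\vee$.

With respect to any polarization, $T_X=\bigoplus_{i\in I}{\rm pr}_i^*T_{X_i}$ is a sum of pairwise nonisomorphic stable bundles of slope zero. Indeed, the summands correspond to distinct irreducible representations of the holonomy group of a Ricci-flat metric \cite{Bea}. A subbundle of slope zero is therefore the sum of some of these summands. This applies to $T_\cF$.
\end{proof}

\begin{remark}\label{rem:sharp}
None of the hypotheses of Theorem~\ref{MT2} can be dropped.
\begin{enumerate}
\item A linear foliation on a complex torus is transversely Hermitian, and its leaves are in general not compact.
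\item The product of two odd-dimensional spheres of dimension at least three is simply connected. It has non-K\"ahler complex structures which carry transversely Hermitian foliations by curves with noncompact leaves \cite{LN}.
\item Let $X$ be a smooth ample divisor in a projective irreducible symplectic manifold of dimension at least four. Then $X$ is simply connected, and its characteristic foliation is regular. By Hwang and Viehweg \cite{HV}, this foliation has noncompact leaves. In particular, Theorem~\ref{MT2} shows that it is never transversely Hermitian.
\end{enumerate}
\end{remark}

The last example shows that a proof of Conjecture~\ref{conj:T} in general has to use more than the simple connectedness of $X$. By Theorem~\ref{MT}, what remains of the conjecture is the following:

\begin{problem}
Let $\cF$ be a regular foliation on a smooth projective rationally connected variety. Does the holonomy of $\cF$ preserve a Hermitian metric on $N_\cF$?
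\end{problem}

\begin{thebibliography}{99}

\bibitem{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem{BCHM} C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem{Bla} A. Blanchard, \emph{Sur les vari\'et\'es analytiques complexes}, Ann. Sci. \'Ecole Norm. Sup. 73 (1956).

\bibitem{BBG} F. Bogomolov, C. B\"ohning and H.-C. Graf von Bothmer, \emph{Birationally isotrivial fiber spaces}, Eur. J. Math. 2 (2016).

\bibitem{Bott} R. Bott, \emph{On a topological obstruction to integrability}, Proc. Sympos. Pure Math. 16, Amer. Math. Soc., 1970.

\bibitem{BKT} Y. Brunebarbe, B. Klingler and B. Totaro, \emph{Symmetric differentials and the fundamental group}, Duke Math. J. 162 (2013).

\bibitem{Bru} M. Brunella, \emph{Feuilletages holomorphes sur les surfaces complexes compactes}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997).

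\bibitem{Deb} O. Debarre, \emph{Higher-dimensional algebraic geometry}, Springer, 2001.

\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. Inst. Hautes \'Etudes Sci. 40 (1971).

\bibitem{Dru17} S. Druel, \emph{Regular foliations on weak Fano manifolds}, Ann. Fac. Sci. Toulouse Math. 26 (2017).

\bibitem{Dru26} S. Druel, \emph{Transversely projectively flat foliations}, arXiv:2609.06642.

\bibitem{FMST} T. Fassarella, W. Mendson, J. P. dos Santos and F. Touzet, \emph{Foliations with small singular set in arbitrary characteristic}, arXiv:2607.18571.

\bibitem{Fig} J. P. Figueredo, \emph{Codimension one regular foliations on rationally connected threefolds}, Bull. Braz. Math. Soc. (N.S.) (2022).

\bibitem{Ghys} \'E. Ghys, \emph{Feuilletages riemanniens sur les vari\'et\'es simplement connexes}, Ann. Inst. Fourier 34 (1984).

\bibitem{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

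\bibitem{HS} A. Haefliger and \'E. Salem, \emph{Riemannian foliations on simply connected manifolds and actions of tori on orbifolds}, Illinois J. Math. 34 (1990).

\bibitem{Han} M. Hanamura, \emph{Structure of birational automorphism groups, I: non-uniruled varieties}, Invent. Math. 93 (1988).

\bibitem{HV} J.-M. Hwang and E. Viehweg, \emph{Characteristic foliation on a hypersurface of general type in a projective symplectic manifold}, Compos. Math. 146 (2010).

\bibitem{Kol} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{LMP} F. Lalonde, D. McDuff and L. Polterovich, \emph{Topological rigidity of Hamiltonian loops and quantum homology}, Invent. Math. 135 (1999).

\bibitem{LBP} F. Lo Bianco and J. V. Pereira, \emph{Smooth foliations on homogeneous compact K\"ahler manifolds}, Ann. Fac. Sci. Toulouse Math. 25 (2016).

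\bibitem{LN} J.-J. Loeb and M. Nicolau, \emph{Holomorphic flows and complex structures on products of odd-dimensional spheres}, Math. Ann. 306 (1996).

\bibitem{McD} D. McDuff, \emph{Quantum homology of fibrations over $S^2$}, Internat. J. Math. 11 (2000).

\bibitem{MM} Y. Miyaoka and S. Mori, \emph{A numerical criterion for uniruledness}, Ann. of Math. 124 (1986).

\bibitem{Mol} P. Molino, \emph{Riemannian foliations}, Progr. Math. 73, Birkh\"auser, 1988.

\bibitem{Nagy} P.-A. Nagy, \emph{Rigidity of Riemannian foliations with complex leaves on K\"ahler manifolds}, J. Geom. Anal. 13 (2003).

\bibitem{Pie} A. Pieloch, \emph{Sections and unirulings of families over $\P^1$}, Geom. Funct. Anal. 34 (2024).

\bibitem{Sei} P. Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7 (1997).

\end{thebibliography}
\end{document}
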